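\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[toc,page]{appendix}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}\newcommand{\EE}{\mathbb E}\newcommand{\LL}{\mathbb L}
\newcommand{\Cr}{\mathbb C_{\mathrm r}}
\newcommand{\A}{\mathcal A}\newcommand{\Bc}{\mathcal B}\newcommand{\Ec}{\mathcal E}
\newcommand{\Pc}{\mathcal P}\newcommand{\Lc}{\mathcal L}\newcommand{\Zc}{\mathcal Z}
\newcommand{\Rf}{\mathfrak R}\newcommand{\Cf}{\mathfrak C}
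\newcommand{\vbf}{\mathbf v}\newcommand{\fbf}{\mathbf f}\newcommand{\n}{\mathbf n}
\newcommand{\Ga}{\Gamma}\newcommand{\al}{\alpha}\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\ka}{\varkappa}
\newcommand{\ii}{\mathrm i}\newcommand{\ee}{\mathrm e}\newcommand{\dd}{\mathrm d}
\newcommand{\gan}{\gamma_{\mathrm n}}\newcommand{\ove}{\overline}
\newcommand{\wto}{\rightharpoonup}\newcommand{\Cs}{C^\infty(\overline G)}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The closure of the class of impedance boundary conditions on Lipschitz boundaries with applications to deterministic and random acoustic systems}
\author{Claude}
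\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limits of the acoustic system in a bounded Lipschitz domain $G\subset\RR^d$, $d\ge2$, under impedance conditions $\zeta_np=\n\cdot\vbf$. The coefficients $\zeta_n$ are functions or distributions with nonnegative real parts, and no bound on them is assumed. Every such sequence has a subsequence converging to a local frequency-dependent condition $\eta(s)p=\rho\,\n\cdot\vbf$, where $\rho\ge0$ and $\eta$ is holomorphic with nonnegative real part. Conversely, every condition of this form is a limit of smooth, frequency-independent, energy-conserving ones. The limits of nonnegative damping coefficients are exactly the conditions in which $\eta$ is of Stieltjes type. We also prove that every $\zeta\in H^{-1/2}(\partial G)$ with nonnegative real part has a unique m-dissipative realization. In the stochastic part we show that random coefficients with vanishing range of dependence have only deterministic limits. Hence no local renormalization within the m-dissipative class turns white noise into a random impedance condition.
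\end{abstract}

{\footnotesize\noindent
MSC2020-classes: 35B27, 35F45, 47B44, 47B80, 31C15, 30E05\\[0.5ex]
Keywords: impedance boundary condition, m-dissipative operator, homogenization, memory effect, capacity, Nevanlinna--Pick interpolation, Stieltjes function, white noise}

\section{Introduction}\label{s:i}

A lossy resonator is often modeled by removing its surroundings and imposing an absorbing condition on the resulting boundary. If the surroundings are uncertain, the coefficient in this condition is randomized. If they are to be designed, it is optimized. Both procedures lead to sequences of coefficients without uniform bounds: regularizations of a rough random field in the first case, and minimizing sequences in the second. The aim of this paper is to find all boundary conditions that can appear in the limit.

Let $G\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Ga$ and outward normal $\n$. Let $\al\in L^\infty(G,\RR^{d\times d}_{\mathrm{sym}})$ and $\beta\in L^\infty(G,\RR)$ be uniformly positive. We consider the system
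\begin{equation}\label{e:sys}
\partial_t\vbf=-\al^{-1}\nabla p,\quad \partial_tp=-\beta^{-1}\nabla\cdot\vbf\quad\text{in }G,
\qquad \zeta p=\n\cdot\vbf\quad\text{on }\Ga,
\end{equation}
and write it as $\ii\partial_t\Psi=\A_\zeta\Psi$ with $\Psi=\{\vbf,p\}$. The impedance coefficient $\zeta$ is taken from the cone
\[
\Pc:=\{\zeta\in H^{-1/2}(\Ga):\ \re\zeta\succeq0\},
\]
where $\succeq$ is the order of distributions. Purely imaginary coefficients conserve the energy. Nonnegative ones describe classical boundary damping.

Distributional impedance coefficients were introduced by Karabash \cite{K}, building on the extension theory of \cite{EK}. For $C^{k-1,1}$-boundaries with $k>(d-1)/2$, he proved that, for $\zeta\in\Pc$, some restriction of the multiplication by $\zeta$ gives an m-dissipative acoustic operator. He identified this operator when $\zeta$ is a Sobolev multiplier from $H^{1/2}(\Ga)$ to $H^{-1/2}(\Ga)$. For $d=2$ this covers fractional Gaussian fields of every positive index. Two problems were left open in \cite[Section 8.1]{K}. One is the uniqueness of the m-dissipative realization for general $\zeta\in\Pc$. The other is the treatment of white noise, for which a renormalization was suggested.

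We solve the first problem on every Lipschitz boundary (Theorem \ref{t:md}). The second one is a question about limits of the operators $\A_\zeta$, and we approach it by describing all such limits. The class of operators $\A_\zeta$ is not closed, because the limit conditions may depend on the frequency. For initial data $\Psi_0=\{\fbf,f\}$, the Laplace transform in time leads to
\begin{equation}\label{e:res}
s\vbf+\al^{-1}\nabla p=\fbf,\qquad sp+\beta^{-1}\nabla\cdot\vbf=f,\qquad s\in\Cr:=\{\re s>0\}.
\end{equation}
A \emph{Stieltjes function} is a function $b+\int_{[0,\infty)}(s+t)^{-1}\dd\sigma(t)$, where $b\ge0$ and $\sigma$ is a nonnegative measure for which the integral converges.

\begin{defn}\label{d:law}
A \emph{passive law} is a pair $(\rho,\eta)$, where $0\le\rho\in H^1(G)\cap L^\infty(G)$ and $\eta:\Cr\to H^{-1/2}(\Ga)$ is a holomorphic map with values in $\Pc$. It stands for the boundary condition
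\begin{equation}\label{e:law}
\eta(s)\,p=\rho\,\n\cdot\vbf\ \text{ on }\Ga,\qquad p=0\ \text{ quasi-everywhere on }E_\rho:=\{x\in\Ga:\rho(x)=0\}.
\end{equation}
It is a \emph{Stieltjes law} if $s\mapsto\pr{\eta(s)}\phi$ is a Stieltjes function for every nonnegative $\phi\in H^1(G)$.
\end{defn}

Thus the impedance is the quotient $\eta/\rho$, which may be very singular or infinite. The pressure-release condition $p=0$ corresponds to $\rho=0$. Examples with $\rho=1$ are the absorbing wall $\eta=1$, the boundary mass $\eta=ms$, the spring-like wall $\eta=(ms+r+k/s)^{-1}$, and the fractional law $\eta=s^{-\gamma}$, where $m,r,k>0$ and $0<\gamma<1$.

By Theorem \ref{t:solv}, the problem \eqref{e:res}--\eqref{e:law} has a unique solution. We say that $\zeta_n\in\Pc$ \emph{converge to} $(\rho,\eta)$ if $(s+\ii\A_{\zeta_n})^{-1}\Psi_0$ converges weakly in $L^2$ to this solution for all $s\in\Cr$ and all $\Psi_0$. The solutions of \eqref{e:sys} then converge weakly at each time, and the pressures converge strongly in $C([0,T];L^2(G))$, see Proposition \ref{p:time}.

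\begin{thm}\label{t:main}
Let $G$, $\al$, and $\beta$ be as above.
\begin{itemize}
\item[(i)] Every sequence $\zeta_n\in\Pc$ has a subsequence that converges to a passive law.
\item[(ii)] Every passive law is the limit of a sequence $\zeta_n=\ii\xi_n$ with $\xi_n\in C^\infty(\RR^d,\RR)$.
\item[(iii)] If $\zeta_n\succeq0$ for all $n$, the law in (i) can be taken to be a Stieltjes law. Every Stieltjes law is the limit of a sequence of nonnegative functions $\zeta_n\in C^\infty(\RR^d,\RR)$.
\end{itemize}
\end{thm}

The theorem is proved in Sections \ref{s:comp} and \ref{s:real}. It says that limits can have arbitrary passive memory in time, but are always local in space. All of them, including the absorbing ones, are already produced by smooth lossless walls. In Section \ref{s:rand} we apply the theorem to random coefficients of arbitrary distribution and size whose range of dependence tends to zero. All their limits turn out to be deterministic passive laws.

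The model for Theorem \ref{t:main} is the theorem of Dal Maso and Mosco \cite{DMo}, which identifies the limits of Dirichlet problems in varying domains with nonnegative capacitary measures. It extends the examples of Cioranescu and Murat \cite{CM}. We borrow from Dal Maso and Garroni \cite{DG} the idea of recovering the limit coefficient as a quotient built from particular solutions, and from \cite{CM,DMa} the use of small sets of prescribed capacity. That theory concerns real nonnegative coefficients and has no frequency parameter. Here the coefficients are complex distributions, and a comparison principle is not available. Locality of the limits is not automatic either: unbounded conductivities produce nonlocal limits \cite{CS}.

Memory created by homogenization, and its relation to Pick functions, goes back to Tartar \cite{T}. For periodic balls of critical size with a dynamic boundary condition, D\'iaz, G\'omez-Castro, Shaposhnikova, and Zubova \cite{DGSZ} obtained an exponential memory kernel. This is the closest precursor of Section \ref{s:real} known to us. Continuous dependence on bounded impedance-type coefficients is treated by Waurick \cite{W}. Positive-real and viscoelastic boundary laws are studied as given models in \cite{MHM,St}. We know of no earlier description of all limits of \eqref{e:sys}, even for nonnegative $\zeta_n$.

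\medskip
\textbf{Notation.}
We put $V=H^1(G)$, $\Bc=V\cap L^\infty(G)$, and $\QQ_+=\QQ\cap(0,\infty)$. The pairing $\pr\cdot\cdot$ between the dual space $V'$ and $V$ is \emph{bilinear}. The space $H^{-1/2}=H^{-1/2}(\Ga)$ is identified with the annihilator of $H^1_0(G)$ in $V'$. For a functional $T$, we define $\pr{\ove T}\phi=\ove{\pr T{\ove\phi}}$ and $\re T=(T+\ove T)/2$. The relation $T\succeq0$ means that $\pr T\phi\ge0$ for all $\phi\ge0$. Integrals over $\Ga$ refer to the surface measure unless another measure is shown, and $\|\cdot\|_2$ is the norm of $L^2(G)$. Weak convergence of vectors is denoted by $\wto$. Constants $c,C>0$ may change from line to line.

\section{Acoustic operators and products on Lipschitz boundaries}\label{s:Ac}

\subsection{The acoustic system and its variational form}

The energy space $\LL^2_{\al,\beta}$ is $L^2(G,\CC^d)\times L^2(G)$ with the squared norm $\int_G(\al\vbf\cdot\ove\vbf+\beta|p|^2)$. The maximal operator acts by $\ii\A_{\max}\{\vbf,p\}=\{\al^{-1}\nabla p,\beta^{-1}\nabla\cdot\vbf\}$ on $H(\mathrm{div},G)\times V$. The normal trace $\gan$ maps $H(\mathrm{div},G)$ onto $H^{-1/2}$, and
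\begin{equation}\label{e:Green}
\re(\ii\A_{\max}\Psi|\Psi)=\re\pr{\gan\vbf}{\ove p}.
\end{equation}
The densely defined operator $\A_{\min}$ is the restriction of $\A_{\max}$ given by $\gan\vbf=0$, $p\in H^1_0(G)$. An operator $\A$ is \emph{dissipative} if $\re(\ii\A\Psi|\Psi)\ge0$ on its domain. It is \emph{m-dissipative} if, in addition, $s+\ii\A$ is surjective for all $s\in\Cr$. In that case $\ee^{-\ii t\A}$ is a contraction semigroup.

For $g\in H^{-1/2}$ and $u\in V$, the product $ug$ is the functional $\phi\mapsto\pr g{u\phi}$ on $\Cs$. The first equality in \eqref{e:law} is understood in this sense. For $\zeta\in H^{-1/2}$, we define $\A_\zeta$ as the restriction of $\A_{\max}$ given by $p\zeta=\gan\vbf$.

Put
\[
\Ec(u,q)=\int_G\al^{-1}\nabla u\cdot\nabla q,\qquad a_s(u,q)=s^{-1}\Ec(u,q)+s\int_G\beta uq .
\]
Then
\begin{equation}\label{e:coer}
\re a_s(u,\ove u)\ge c_s\|u\|_V^2,\qquad c_s:=c\,\min\{1,|s|^{-2}\}\re s .
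\end{equation}
With $\{\fbf,f\}$ we associate the functional $\pr Fq=\int_G(\beta fq+s^{-1}\fbf\cdot\nabla q)$. Every $F\in V'$ is of this form. Integration by parts shows that $\{\vbf,p\}\in\dom\A_{\max}$ solves \eqref{e:res} if and only if
\[
\vbf=s^{-1}(\fbf-\al^{-1}\nabla p)\qquad\text{and}\qquad g:=F-a_s(p,\cdot)\in H^{-1/2},
\]
and in this case $g=\gan\vbf$.

\subsection{Capacity and multiplication of functionals}

We use the capacity $\Cp$ on $\ove G$ associated with the norm of $V$. Sets of zero capacity are called polar, and ``q.e.'' means ``outside a polar set''. The following facts are standard, see \cite[Chapter 2]{FOT} and \cite[Section 4.7]{EG}.
\begin{itemize}
\item[(C1)] Each $u\in V$ has a quasi-continuous representative on $\ove G$, which we always use. It represents the trace on $\Ga$, and it vanishes q.e.\ on $\Ga$ if and only if $u\in H^1_0(G)$. Inequalities between elements of $V$ that hold a.e.\ hold q.e. A sequence converging in $V$ has a subsequence converging q.e.
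\item[(C2)] A nonnegative $\nu\in V'$ is a finite measure that charges no polar set, and $\pr\nu u=\int u\,\dd\nu$ for all $u\in V$.
\item[(C3)] For an open set $O\subset\ove G$ there is $e\in V$ with $0\le e\le1$, $e=1$ q.e.\ on $O$, and $\|e\|_V^2=\Cp O$. For a compact polar set $S$ there are Lipschitz functions $0\le\psi\le1$ that equal $1$ near $S$ and have arbitrarily small norm in $V$. Sets of finite $(d-2)$-dimensional Hausdorff measure are polar.
\end{itemize}

The next two lemmas are proved in Appendix \ref{a:moll}. The first is a version of the commutator lemma of Friedrichs and DiPerna--Lions \cite{DL}.

\begin{lem}\label{l:comm}
For $\phi\in\Bc$ there are $\phi_k\in\Cs$ such that $\|\phi_k\|_\infty\le\|\phi\|_\infty$, $\phi_k\to\phi$ in $V$, and $\phi_k\ge0$ if $\phi\ge0$. Moreover, $u\phi_k\wto u\phi$ in $V$ for every $u\in V$ with $u\phi\in V$.
\end{lem}

\begin{lem}\label{l:S}
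There are operators $S_k\in\Lc(H^{-1/2},L^\infty(\Ga))$ that commute with complex conjugation, preserve nonnegativity, and satisfy $S_k\eta\to\eta$ in $H^{-1/2}$ for every $\eta$.
\end{lem}

Let $\Bc^\sharp$ be the space of linear functionals $T$ on $\Bc$ such that $\pr T{\phi_k}\to\pr T\phi$ whenever $\phi_k\to\phi$ in $V$ and $\sup_k\|\phi_k\|_\infty<\infty$. It contains $V'$ and, by (C1), all finite measures that charge no polar set. It is a $\Bc$-module under $\pr{wT}\phi=\pr T{w\phi}$. By Lemma \ref{l:comm}, an element of $\Bc^\sharp$ is determined by its values on $\Cs$.

If $T\in\Bc^\sharp$ is nonnegative on $\Cs$, then $T$ is a finite measure that charges no polar set. Indeed, the Riesz theorem gives a measure that represents $T$ on Lipschitz functions. By (C3) it vanishes on compact polar sets, and so it belongs to $\Bc^\sharp$ and coincides with $T$.

\section{Distributional impedance coefficients and m-dissipativity}\label{s:md}

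\subsection{Unique solvability}

For $0\le\rho\in\Bc$, let $V_\rho$ be the closed subspace of all $u\in V$ that vanish q.e.\ on $E_\rho$.

\begin{thm}\label{t:solv}
Let $0\le\rho\in\Bc$, $\eta\in\Pc$, and $s\in\Cr$. For every $F\in V'$ there is a unique $u\in V_\rho$ such that
\begin{equation}\label{e:P}
g:=F-a_s(u,\cdot)\in H^{-1/2}\qquad\text{and}\qquad\rho g=u\eta .
\end{equation}
The operator $R_{\rho,\eta}(s):F\mapsto u$ has norm at most $1/c_s$.
\end{thm}

For a passive law we put $R_{\rho,\eta}(s):=R_{\rho,\eta(s)}(s)$. We also abbreviate $R_\eta:=R_{1,\eta}$.

\begin{thm}\label{t:md}
Let $\zeta\in H^{-1/2}$. The operator $\A_\zeta$ is m-dissipative if and only if $\re\zeta\succeq0$. In this case it is the closure of its restriction to the pairs $\{\vbf,p\}$ with $p\in\Cs+H^1_0(G)$. It is selfadjoint if and only if $\re\zeta=0$.
\end{thm}

Both theorems are proved in Section \ref{s:en}.

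\begin{rem}
If $\Ga$ is of class $C^{k-1,1}$, the traces of functions from $\Cs$ are dense in $H^k(\Ga)$. Hence $\A_\zeta$ is the operator generated by the maximal multiplication operator $\mathcal M_\zeta^{1/2,-k}$ of \cite{K}. Theorem \ref{t:md} shows that the equivalent conditions of \cite[Theorem 4.6]{K} always hold.
\end{rem}

\subsection{An energy inequality and proofs of Theorems \ref{t:solv} and \ref{t:md}}\label{s:en}

The truncation below follows the approach of Brezis and Browder \cite{BB}, see also \cite{Z}. Let $\tau_N$ be the piecewise linear function on $[0,\infty)$ that equals $1$ on $[1/N,N]$ and vanishes outside $[1/(2N),2N]$. For $u\in V$ put $u_N=u\,\tau_N(|u|)\in\Bc$. Since $t|\tau_N'(t)|\le2$ and $\nabla u=0$ a.e.\ on $\{u=0\}$, we have $u_N\to u$ in $V$.

\begin{lem}\label{l:en}
Let $0\le\rho\in\Bc$, $\eta\in\Pc$, $u\in V$, $g\in H^{-1/2}$, and $\rho g=u\eta$. Then:
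\begin{itemize}
\item[(i)] $\pr g{\rho\phi}=\pr\eta{u\phi}$ for every $\phi\in\Bc$ with $u\phi\in V$.
\item[(ii)] $\re\pr g{\rho\psi\ove u_N}=\int\psi|u|^2\tau_N(|u|)\,\dd(\re\eta)\ge0$ for $0\le\psi\in\Bc$.
\item[(iii)] If $u\in V_\rho$, then $\re\pr g{\ove u}\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) follows from Lemma \ref{l:comm}. Statement (ii) is (i) with $\phi=\psi\ove u_N$, for which $u\phi=\psi|u|^2\tau_N(|u|)\in\Bc$.

(iii) Choose an open set $O\subset\ove G$ of small capacity such that $u$ and $\rho$ are continuous on $\ove G\setminus O$ and $u=0$ everywhere on $E_\rho\setminus O$. On the compact set $\{x\in\Ga\setminus O:|u(x)|\ge1/(2N)\}$ we have $\rho\ge\de$ for some $\de>0$. Take $e$ from (C3) and put $\psi=(1-e)/\max\{\rho,\de\}$. Then $\rho\psi\ove u_N=(1-e)\ove u_N$ q.e.\ on $\Ga$, and (ii) gives $\re\pr g{(1-e)\ove u_N}\ge0$. As $\Cp O\to0$, we have $e\ove u_N\wto0$ in $V$. It remains to let $N\to\infty$.
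\end{proof}

\begin{proof}[Proof of Theorem \ref{t:solv}]
By Lemma \ref{l:en} (iii) and \eqref{e:coer}, every solution satisfies
\begin{equation}\label{e:apr}
c_s\|u\|_V^2\le\re\pr F{\ove u}.
\end{equation}
This gives uniqueness and the bound.

For existence we use the duality argument of J.-L.~Lions. For $\phi\in\Cs$ and $q\in H^1_0(G)$, put $\psi=\rho\phi+q\in V_\rho$ and define $B_{\phi,q}\in V_\rho'$ by $B_{\phi,q}(u)=a_s(u,\psi)+\pr\eta{u\phi}$. Then
\[
\re B_{\phi,q}(\ove\psi)=\re a_s(\ove\psi,\psi)+\re\pr\eta{\rho|\phi|^2}\ge c_s\|\psi\|_V^2 ,
\]
so that $|\pr F\psi|\le c_s^{-1}\|F\|\,\|B_{\phi,q}\|$. Hence $B_{\phi,q}\mapsto\pr F\psi$ is a well-defined bounded linear functional on a subspace of $V_\rho'$. By the Hahn--Banach theorem and reflexivity, there is $u\in V_\rho$ with $B_{\phi,q}(u)=\pr F\psi$ for all $\phi$ and $q$. This is \eqref{e:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:md}]
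Let $\zeta\in\Pc$. By \eqref{e:Green} and Lemma \ref{l:en} (iii), $\A_\zeta$ is dissipative. By Theorem \ref{t:solv}, $s+\ii\A_\zeta$ is surjective. Conversely, let $\A_\zeta$ be dissipative. Every $p\in\Cs$ is the pressure of an element of $\dom\A_\zeta$, since $p\zeta\in H^{-1/2}$. Hence $\re\pr\zeta{|p|^2}\ge0$. Every strictly positive smooth function is of the form $|p|^2$, so $\re\zeta\succeq0$.

For $\zeta\in\Pc$, the functionals $a_1(p,\cdot)+p\zeta$ with $p\in\Cs+H^1_0(G)$ are dense in $V'$. Indeed, a function $u\in V$ annihilated by all of them solves \eqref{e:P} with $\rho=1$, $\eta=\zeta$, $F=0$, and so vanishes. The map $\{\fbf,f\}\mapsto F$ is surjective and therefore open. Thus $1+\ii\A_\zeta$ has dense range on the indicated pairs, which proves the statement on the closure.

Finally, the unitary map $\{\vbf,p\}\mapsto\{-\vbf,p\}$ transforms $-\A_\zeta$ into $\A_{-\zeta}$. So both $\A_\zeta$ and $-\A_\zeta$ are m-dissipative if and only if $\re\zeta=0$.
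\end{proof}

\subsection{Convergence of boundary conditions}\label{s:conv}

Let $\Rf$ be the set of holomorphic maps $R:\Cr\to\Lc(V',V)$ with $\|R(s)\|\le1/c_s$. We equip it with the topology of weak operator convergence at each $s$. By the theorems of Montel and Vitali and the separability of $V$, the space $\Rf$ is compact and metrizable. Pointwise weak limits of its elements belong to it. Convergence of $\zeta_n$ to $(\rho,\eta)$ means that $R_{\zeta_n}(s)\to R_{\rho,\eta}(s)$ weakly for each $s$.

\begin{lem}\label{l:cont}
Let $s\in\Cr$.
\begin{itemize}
\item[(i)] If $\zeta_k\in\Pc$ and $\zeta_k\to\zeta$ in $H^{-1/2}$, then $R_{\zeta_k}(s)\to R_\zeta(s)$ weakly.
\item[(ii)] For $0\le\rho\in\Bc$ there is a nonnegative $\nu_\rho\in H^{-1/2}$, depending only on $\rho$, with the following property. For every $\eta\in\Pc$, the bounded coefficients
\begin{equation}\label{e:zk}
z_k=\frac{S_k(\eta+\nu_\rho)}{\rho+1/k}
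\end{equation}
satisfy $R_{z_k}(s)\to R_{\rho,\eta}(s)$ weakly.
\end{itemize}
\end{lem}

\begin{proof}
(i) The solutions $u_k$ are bounded in $V$. Their weak limit points solve \eqref{e:P} for $\zeta$, so the claim follows from uniqueness.

(ii) Let $\mathcal K$ be the closed convex cone of real $u\in V$ with $u\le0$ q.e.\ on $E_\rho$. It contains $\rho$, all nonpositive functions, and all real functions from $H^1_0(G)$. Hence every element $\ell$ of the polar cone $\mathcal K^\circ$ is a nonnegative measure from $H^{-1/2}$ carried by $E_\rho$. Take a dense sequence $\ell_j$ in $\mathcal K^\circ$ and put $\nu_\rho=\sum_j2^{-j}\ell_j/(1+\|\ell_j\|)$. If $u\in V$ vanishes $\nu_\rho$-a.e., then $|u|\in\mathcal K^{\circ\circ}=\mathcal K$, that is, $u\in V_\rho$.

Let $u_k=R_{z_k}(s)F$ and $g_k=z_ku_k$. Along a subsequence, $u_k\wto u$ and $g_k\wto g=F-a_s(u,\cdot)$. Passing to the limit in $(\rho+1/k)g_k=u_kS_k(\eta+\nu_\rho)$, we get $\rho g=u(\eta+\nu_\rho)$. Lemma \ref{l:en} (ii) with $\psi=(1-\rho/\de)_+$ gives
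\[
\int|u|^2\tau_N(|u|)\,\dd\nu_\rho\le\re\pr g{\rho\,(1-\rho/\de)_+\ove u_N}.
\]
The test function on the right is bounded in $V$ and tends to $0$ uniformly as $\de\to0$. Therefore $u=0$ $\nu_\rho$-a.e. Thus $u\in V_\rho$ and $\rho g=u\eta$, so that $u=R_{\rho,\eta}(s)F$.
\end{proof}

If $z:\Cr\to L^\infty(\Ga)$ is holomorphic and $\re z\ge0$, then $R_z(s)$ is the inverse of the holomorphic family $a_s+z(s)$, and so $R_z\in\Rf$. By Lemma \ref{l:cont} (ii), $R_{\rho,\eta}\in\Rf$ for every passive law. In the same way, the symmetry
\begin{equation}\label{e:sym}
\pr{F'}{R_{\rho,\eta}(s)F}=\pr F{R_{\rho,\eta}(s)F'}
\end{equation}
is inherited from bounded coefficients.

\begin{lem}\label{l:max}
If $\zeta\in\Pc$, $s>0$, and $f\in L^\infty(G)$, then $u=R_\zeta(s)\beta f$ satisfies $\|u\|_\infty\le\|f\|_\infty/s$.
\end{lem}

\begin{proof}
By Lemmas \ref{l:S} and \ref{l:cont} (i), we may assume that $\zeta$ is bounded. Let $k=\|f\|_\infty/s>0$ and $m=(1-k/|u|)_+$. Then
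\[
\re\Ec(u,m\ove u)=\int_G\big(m\,\al^{-1}\nabla u\cdot\nabla\ove u+|u|\,\al^{-1}\nabla|u|\cdot\nabla m\big)\ge0 .
\]
Testing the equation with $m\ove u$ gives $\int_G\beta\,(s|u|-|f|)(|u|-k)_+\le0$. Hence $|u|\le k$.
\end{proof}

\begin{prop}\label{p:time}
Let $\zeta_n\in\Pc$ converge to $(\rho,\eta)$, and let $\Psi_n(t)=\{\vbf_n(t),p_n(t)\}=\ee^{-\ii t\A_{\zeta_n}}\Psi_0$. Then $\Psi_n(t)$ converges weakly for each $t\ge0$, and $p_n$ converges in $C([0,T];L^2(G))$ for each $T$. The Laplace transform of the limit solves \eqref{e:res}--\eqref{e:law}.
\end{prop}

\begin{proof}
By density and contractivity, it suffices to take $\Psi_0\in\dom\A_{\min}$. Then $\|\partial_t\Psi_n\|=\|\A_{\zeta_n}\Psi_n\|\le\|\A_{\min}\Psi_0\|$. So the functions $\Psi_n$ are uniformly Lipschitz in $t$, and $p_n(t)$ is bounded in $V$. The Arzel\`a--Ascoli theorem gives subsequences that converge in the stated sense. All their limits have the same Laplace transform $\lim_n(s+\ii\A_{\zeta_n})^{-1}\Psi_0$, and therefore coincide.
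\end{proof}

\section{Compactness and the structure of limits}\label{s:comp}

Here we prove Theorem \ref{t:main} (i) and the first half of (iii). Passing to a subsequence, we may assume that $R_{\zeta_n}\to R$ in $\Rf$. By Lemmas \ref{l:S} and \ref{l:cont} (i), we may also assume that each $\zeta_n$ is a bounded function, nonnegative in the case (iii). We have to find a passive law with $R=R_{\rho,\eta}$.

We work only with real $s$, where Lemma \ref{l:max} is available. The complex values of $s$ are recovered by interpolation.

\subsection{Identities inherited by the limit}

A \emph{state} is a pair $U=(s,f)$ with $s>0$ and $f\in L^\infty(G)$. We attach to it
\[
u_n=R_{\zeta_n}(s)\beta f,\qquad u=R(s)\beta f\in\Bc,\qquad g=\beta f-a_s(u,\cdot)\in H^{-1/2}.
\]
Primes and indices on $U$ are passed on to $s$, $u$, and $g$. For two states put
\[
K(U,U')=\frac{\ove u'g+u\ove g'}{1/s+1/s'}\in\Bc^\sharp .
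\]

\begin{lem}\label{l:id}
\begin{itemize}
\item[(i)] If $s=s'$, then $u'g=ug'$.
\item[(ii)] Each $K(U,U')$ is a finite measure on $\Ga$ that charges no polar set. For any states $U_i$ and numbers $c_i\in\CC$, we have $\sum_{i,k}c_i\ove c_kK(U_i,U_k)\succeq0$.
\item[(iii)] The measure $K(U,U)$ does not charge $\{u=0\}$.
\item[(iv)] The closure $V_*$ of the range of $R(s)$ does not depend on $s>0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\phi\in\Cs$, and let $y_n\wto y$ in $V$. Test the equation for $u_n$ with $y_n\phi$. By the Rellich theorem, every volume term converges to the expected limit, except for the one containing $\nabla u_n\cdot\nabla y_n$. This gives
\begin{equation}\label{e:def}
\pr g{y\phi}=\int_\Ga\zeta_nu_ny_n\phi+\frac1s\int_G\phi\,\al^{-1}\nabla(u_n-u)\cdot\nabla(y_n-y)+o(1).
\end{equation}
Take $y_n=u_n'$. For $s=s'$ the right side is symmetric in the two states, which proves (i).

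Now take $y_n=\ove u_n'$, and add the complex conjugate of the same formula with $U$ and $U'$ interchanged. For real $\phi$ we get
\begin{equation}\label{e:K}
\pr{K(U,U')}\phi=\int_G\phi\,\al^{-1}\nabla(u_n-u)\cdot\nabla\ove{(u_n'-u')}+\frac2{1/s+1/s'}\int_\Ga(\re\zeta_n)u_n\ove u_n'\phi+o(1).
\end{equation}
Since $(1/s+1/s')^{-1}=\int_0^\infty\ee^{-t/s}\ee^{-t/s'}\dd t$, both integral terms are positive semidefinite kernels when $\phi\ge0$. Hence the sums in (ii) are nonnegative elements of $\Bc^\sharp$, and so are measures that charge no polar set. They vanish on $C_c^\infty(G)$. Polarization completes the proof of (ii).

(iii) We have $K(U,U)=s\re(\ove ug)$. Apply it to $\phi_\de=(1-|u|/\de)_+$, which equals $1$ on $\{u=0\}$. The functions $\ove u\phi_\de$ are bounded in $V$ and tend to $0$ uniformly as $\de\to0$. So $\pr{K(U,U)}{\phi_\de}\to0$.

(iv) By \eqref{e:sym}, the annihilator of the range of $R(s)$ is the kernel of $R(s)$. Let $R(s)F=0$ and $y_n=R_{\zeta_n}(s)F$. Then $y_n\wto0$, and \eqref{e:apr} shows that $y_n\to0$ strongly. Therefore
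\[
R_{\zeta_n}(s')F=y_n+R_{\zeta_n}(s')\big[a_s(y_n,\cdot)-a_{s'}(y_n,\cdot)\big]\to0 .
\]
Thus the kernel does not depend on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} (i)}\label{s:pri}

\emph{Step 1. The law at $s=1$.}
Choose real functions $f_j$ with $\|f_j\|_\infty\le2^{-j}$ such that the $\beta f_j$ span a dense subspace of $V'$. Let $W_j=(1,f_j)$, and denote its solution and flux by $w_j$ and $g_j^*$. Then $\|w_j\|_\infty+\|w_j\|_V+\|g_j^*\|_{V'}\le C2^{-j}$. Define
\[
\rho=\sum_j|w_j|^2\in\Bc,\qquad\eta_1=\sum_j\ove w_jg_j^*\in\Bc^\sharp,\qquad\nu=\re\eta_1=\sum_jK(W_j,W_j)\succeq0 .
\]
We claim that $\eta_1\in H^{-1/2}$. Expanding $\pr{g_j^*}{\ove w_j\phi}$, we find
\[
\pr{\eta_1}\phi=\pr\ell\phi-\int_GP\phi,\qquad P=\sum_j\al^{-1}\nabla w_j\cdot\nabla\ove w_j\ge0,
\]
where $\pr\ell\phi=\sum_j\int_G\big(\beta(f_j\ove w_j-|w_j|^2)\phi-\ove w_j\al^{-1}\nabla w_j\cdot\nabla\phi\big)$ defines an element of $V'$. Since $\nu\succeq0$, we have $\int_GP|\phi|\le\re\pr\ell{|\phi|}\le C\|\phi\|_V$ for $\phi\in\Bc$. Hence $\eta_1\in V'$. It vanishes on $C_c^\infty(G)$, and the claim follows. Write $\eta_1=\nu+\ii\theta$ with real $\theta\in H^{-1/2}$.

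The $w_j$ span a dense subspace of $V_*$, so $V_*\subset V_\rho$. By Lemma \ref{l:id} (iii), $\nu(E_\rho)=0$. For $s\in\QQ_+$, the functions $u_{s,j}=R(s)\beta f_j$ also span a dense subspace of $V_*$. By (C1), all $w_j$ vanish q.e.\ on the set where all $u_{s,j}$ vanish. Consequently,
\begin{equation}\label{e:nv}
\text{for $\nu$-a.e.\ $x$ and each $s\in\QQ_+$, there is $j$ with $u_{s,j}(x)\ne0$.}
\end{equation}

\emph{Step 2. The law at rational $s$.}
For a state $U$ with $s\in\QQ_+$ we have
\[
\rho g+u\ove\eta_1=\sum_jw_j\big(\ove w_jg+u\ove{g_j^*}\big)=(1+1/s)\sum_jw_jK(U,W_j).
\]
By Lemma \ref{l:id} (ii), $|K(U,W_j)(A)|^2\le K(U,U)(A)\,K(W_j,W_j)(A)$ for Borel sets $A$. So the series converges in total variation, and its sum is absolutely continuous with respect to $\nu$. Thus $\rho g+u\ove\eta_1=k_U\nu$ with $k_U\in L^1(\nu)$.

For two states with the same $s$, Lemma \ref{l:id} (i) gives $u'k_U=uk_{U'}$ $\nu$-a.e. In view of \eqref{e:nv}, there is a measurable function $h_s$ such that $k_U=(h_s+1)u$ for all states with this $s$. Since $\ove\eta_1=\nu-\ii\theta$, we obtain
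\begin{equation}\label{e:hs}
\rho g=uh_s\nu+\ii u\theta .
\end{equation}
For $s=1$, Lemma \ref{l:id} (i) yields $\rho g=\sum_j\ove w_jug_j^*=u\eta_1$. Hence $h_1=1$.

\emph{Step 3. Interpolation.}
By \eqref{e:hs}, for states with rational $s$ and $s'$,
\[
\rho K(U,U')=ss'\,u\ove u'\,\frac{h_s+\ove h_{s'}}{s+s'}\,\nu .
\]
Apply Lemma \ref{l:id} (ii) to the countably many finite families of states $(s,f_j)$ and to $c_i\in\QQ+\ii\QQ$. Together with \eqref{e:nv}, this shows that, for $\nu$-a.e.\ $x$, all the matrices
\[
\Big(\frac{h_{s_i}(x)+\ove{h_{s_k}(x)}}{s_i+s_k}\Big)_{i,k},\qquad s_1,\dots,s_N\in\QQ_+,
\]
are positive semidefinite. By the Nevanlinna--Pick theorem \cite{Do}, this is exactly the condition for $s\mapsto h_s(x)$ to extend to a holomorphic function $h(x,\cdot)$ on $\Cr$ with nonnegative real part.

Such functions with the value $1$ at $s=1$ form a compact set for locally uniform convergence. Restriction to $\QQ_+$ maps this set homeomorphically onto its image. Therefore $h(x,s)$ is measurable in $x$, and it is bounded uniformly in $x$ and locally uniformly in $s$. Since $\int|\phi|\,\dd\nu\le C\|\phi\|_V$, the formula
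\begin{equation}\label{e:eta}
\eta(s)=h(\cdot,s)\,\nu+\ii\theta
\end{equation}
defines a holomorphic $H^{-1/2}$-valued map with values in $\Pc$. So $(\rho,\eta)$ is a passive law.

By \eqref{e:hs}, the inclusion $V_*\subset V_\rho$, and the uniqueness in Theorem \ref{t:solv}, we have $R(s)\beta f_j=R_{\rho,\eta}(s)\beta f_j$ for all $j$ and all $s\in\QQ_+$. Density and holomorphy give $R=R_{\rho,\eta}$. \qed

\subsection{Limits of nonnegative coefficients}

Assume now that $\zeta_n\ge0$. Then all $u_{s,j}$ and their fluxes are real. So $\theta=0$, and $h(x,s)\ge0$ for $s>0$. For two states with real data and $\phi\ge0$, put $D_n(U,U')=\int_G\phi\,\al^{-1}\nabla(u_n-u)\cdot\nabla(u_n'-u')$. Formula \eqref{e:def} gives
\[
\pr{u'g-ug'}\phi=(1/s-1/s')D_n(U,U')+o(1),\qquad s\pr{ug}\phi\ge D_n(U,U)+o(1).
\]
The kernel $D_n$ is positive semidefinite. Hence, for states with distinct $s_i\in\QQ_+$ and for real $c_i$,
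\[
\sum_{i\ne k}c_ic_k\frac{u_kg_i-u_ig_k}{1/s_i-1/s_k}+\sum_ic_i^2s_iu_ig_i\succeq0 .
\]
Multiply by $\rho$, and use \eqref{e:hs} and \eqref{e:nv} as in Step 3. For $\nu$-a.e.\ $x$, the smooth function $H(t)=h(x,1/t)\ge0$ satisfies
\[
\sum_{i\ne k}c_ic_k\frac{H(t_i)-H(t_k)}{t_i-t_k}+\sum_ic_i^2\frac{H(t_i)}{t_i}\ge0
\]
for all distinct $t_i\in\QQ_+$ and all real $c_i$. Replace each node $t_i$ by $N$ distinct nodes with weights $c_i/N$. Let these nodes tend to $t_i$, and then let $N\to\infty$. We obtain the same inequality with $H'(t_i)$ in place of $H(t_i)/t_i$, and by continuity it holds for all distinct $t_i>0$.

By L\"owner's theorem \cite{Do}, $H$ is operator monotone on $(0,\infty)$. A nonnegative function $H$ is operator monotone if and only if $H(1/s)$ is a Stieltjes function \cite[Chapters 7 and 12]{SSV}. So $h(x,\cdot)$ is a Stieltjes function for $\nu$-a.e.\ $x$. Stieltjes functions form a convex cone that is closed under pointwise limits \cite[Chapter 2]{SSV}. Hence $\pr{\eta(s)}\phi=\int h(x,s)\phi\,\dd\nu$ is a Stieltjes function for $\phi\ge0$. This proves the first half of Theorem \ref{t:main} (iii). \qed

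\section{Boundary resonators and realization of passive laws}\label{s:real}

\subsection{Resonators with a single frequency}

A small patch of constant impedance has in general infinitely many resonant frequencies. We use instead a multiple of the equilibrium measure of the patch. The equilibrium potential is constant on the support of this measure, and for this reason only one pole appears in the limit.

\begin{lem}\label{l:res}
Let $m_1,\dots,m_L\in L^\infty(\Ga)$ be nonnegative. For small $\ep>0$ there are functions $e_l^\ep\in V$ with $0\le e_l^\ep\le1$ and nonnegative measures $\nu_l^\ep\in H^{-1/2}$ such that:
\begin{itemize}
\item[(i)] $e_l^\ep\wto0$ in $V$ as $\ep\to0$;
\item[(ii)] $e_l^\ep=1$ $\nu_l^\ep$-a.e., and $e_l^\ep=0$ $\nu_k^\ep$-a.e.\ for $k\ne l$;
\item[(iii)] $\big|\pr{\nu_l^\ep}q-\Ec(e_l^\ep,q)-\int_\Ga m_lq\big|\le C\ep^{1/(2d)}\|q\|_V$ for all $q\in V$.
\end{itemize}
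\end{lem}

This lemma is proved in Appendix \ref{a:res}.

\begin{prop}\label{p:pole}
In the setting of Lemma \ref{l:res}, let $b\in L^\infty(\Ga)$, $\re b\ge0$, and let $\ka_l\in\CC\setminus\{0\}$, $\re\ka_l\ge0$. Then, as $\ep\to0$, the coefficients $\zeta^\ep=b+\sum_l\ka_l^{-1}\nu_l^\ep\in\Pc$ converge to the law $(1,z)$ with
\begin{equation}\label{e:rat}
z(x,s)=b(x)+\sum_{l=1}^L\frac{m_l(x)}{s+\ka_l}.
\end{equation}
\end{prop}

\begin{proof}
Fix $s\in\Cr$ and $F\in V'$. Let $u^\ep=R_{\zeta^\ep}(s)F\wto u$ along a subsequence. The product $u^\ep\zeta^\ep$ is a finite measure that charges no polar set. So the identity
\[
a_s(u^\ep,q)+\int u^\ep q\,\dd\zeta^\ep=\pr Fq
\]
extends from $q\in\Cs$ to all $q\in\Bc$. For $\phi\in\Cs$ we take
\[
q^\ep=\phi\,\Big(1-\sum_l\frac s{s+\ka_l}\,e_l^\ep\Big)\wto\phi .
\]
By Lemma \ref{l:res} (ii), $\ka_l^{-1}q^\ep=\phi/(s+\ka_l)$ $\nu_l^\ep$-a.e. By Lemma \ref{l:res} (i) and the Rellich theorem,
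\[
\Ec(u^\ep,\phi e_l^\ep)-\Ec(e_l^\ep,u^\ep\phi)=\int_G\al^{-1}(e_l^\ep\nabla u^\ep-u^\ep\nabla e_l^\ep)\cdot\nabla\phi\to0 .
\]
Using also the compactness of the trace map $V\to L^2(\Ga)$, we get
\[
\pr F\phi=a_s(u,\phi)+\int_\Ga bu\phi+\sum_l\frac{\pr{\nu_l^\ep}{u^\ep\phi}-\Ec(e_l^\ep,u^\ep\phi)}{s+\ka_l}+o(1).
\]
By Lemma \ref{l:res} (iii), the numerators tend to $\int_\Ga m_lu\phi$. Hence $u=R_z(s)F$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} (ii) and end of the proof of (iii)}

Let $\Cf_0$ be the closure in $\Rf$ of the set of $R_\zeta$ with smooth purely imaginary $\zeta$. Let $\Cf_+$ be the corresponding closure for smooth nonnegative $\zeta$. Since $\Rf$ is metrizable, it suffices to show that $R_{\rho,\eta}\in\Cf_0$ for passive laws and $R_{\rho,\eta}\in\Cf_+$ for Stieltjes laws.

\emph{Step 1.} Restrictions of smooth functions are dense in $L^2(\Ga)$, and they can be chosen to preserve reality or nonnegativity. By Lemmas \ref{l:S} and \ref{l:cont} (i), $R_\zeta\in\Cf_0$ for all purely imaginary $\zeta\in H^{-1/2}$, and $R_\zeta\in\Cf_+$ for all $\zeta\succeq0$. By Proposition \ref{p:pole}, the law \eqref{e:rat} gives an element of $\Cf_0$ if $b$ and all $\ka_l$ are purely imaginary. It gives an element of $\Cf_+$ if $b=0$ and all $\ka_l>0$.

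\emph{Step 2.} A holomorphic function $h$ on $\Cr$ with $\re h\ge0$ has the Herglotz representation
\[
h(s)=\ii b+\int_{\RR\cup\{\infty\}}\frac{1+\ii st}{s+\ii t}\,\dd\sigma(t),\qquad\text{where}\quad\frac{1+\ii st}{s+\ii t}=\ii t+\frac{1+t^2}{s+\ii t},
\]
with $b\in\RR$ and a finite measure $\sigma\ge0$. A Stieltjes function can be written as $\int_{[0,\infty]}\frac{1+t}{s+t}\dd\sigma(t)$ with finite $\sigma\ge0$. In both cases we approximate $\sigma$ weakly by finitely supported measures that avoid $0$ and $\infty$. This approximates $h$, at each $s$, by rational functions of the corresponding type from Step 1.

Let $z(x,s)=\sum_i1_{Q_i}(x)h_i(s)$ for a finite Borel partition $\{Q_i\}$ of $\Ga$. By Lemma \ref{l:cont} (i), $R_z\in\Cf_0$ if all $h_i$ have nonnegative real parts, and $R_z\in\Cf_+$ if all $h_i$ are Stieltjes functions.

\emph{Step 3.} Let $(\rho,\eta)$ be a passive law, and define $z_k(s)$ by \eqref{e:zk} with $\eta=\eta(s)$. The averages of $z_k(s)$ over the cells of finer and finer partitions converge to $z_k(s)$ in $L^2(\Ga)$. Each average has the form $\pr{\eta(s)+\nu_\rho}\psi$ with a nonnegative $\psi\in V$ independent of $s$, because $S_k$ is bounded and preserves nonnegativity. So it is holomorphic with nonnegative real part, and it is a Stieltjes function if the law is a Stieltjes law. By Step 2 and Lemma \ref{l:cont} (i), $R_{z_k}$ belongs to $\Cf_0$ or $\Cf_+$, respectively. By Lemma \ref{l:cont} (ii), so does $R_{\rho,\eta}$. \qed

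\section{Random impedance coefficients with short-range dependence}\label{s:rand}

Let $\zeta$ be a random $H^{-1/2}$-vector with $\zeta\in\Pc$ almost surely. By Theorem \ref{t:md} and Lemma \ref{l:cont} (i), $\A_\zeta$ is almost surely m-dissipative and $R_\zeta$ is a random element of $\Rf$. We say that $\zeta$ has \emph{range of dependence} $\ep$ if the families $\{\pr\zeta\phi:\supp\phi\subset A\}$ and $\{\pr\zeta\phi:\supp\phi\subset A'\}$ are independent whenever $\dist(A,A')>\ep$.

\begin{thm}\label{t:rand}
Let $\zeta_n$ be random $H^{-1/2}$-vectors such that $\zeta_n\in\Pc$ almost surely and $\zeta_n$ has range of dependence $\ep_n\to0$. Then every subsequence has a further subsequence along which $R_{\zeta_n}\to R_{\rho,\eta}$ in probability, where $(\rho,\eta)$ is a nonrandom passive law. In particular, every limit of $R_{\zeta_n}$ in distribution is deterministic.
\end{thm}

No moment, stationarity, or Gaussianity assumption is made. For nonnegative capacitary measures, deterministic limits under independence assumptions were obtained by Balzano \cite{Ba}.

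\begin{ex}\label{x:wn}
Let $W$ be a real white noise on $\Ga$. Let $W_n(x)=\int_\Ga\om_n(x,y)W(\dd y)$ with bounded real kernels that vanish for $|x-y|>\ep_n/2$. Theorem \ref{t:rand} applies to
\[
\zeta_n=\ii c_nW_n+b_n
\]
with arbitrary coupling constants $c_n\in\RR$ and arbitrary counterterms $b_n\in\Pc$. The counterterms may be deterministic, or may depend on $W$ within the distance $\ep_n/2$. By Theorem \ref{t:md}, the condition $b_n\in\Pc$ is necessary for m-dissipativity. Thus none of these renormalizations has a random limit, in any dimension $d\ge2$.
\end{ex}

Fix $s>0$ and $f\in L^\infty(G)$, and put $X(\zeta)=\pr{\beta f}{R_\zeta(s)\beta f}$. The constants below depend on $s$ and $f$, but not on the coefficients.

\begin{lem}\label{l:stab}
Let $\zeta,\zeta'\in\Pc$, $u=R_\zeta(s)\beta f$, and $u'=R_{\zeta'}(s)\beta f$. If $\psi$ is a Lipschitz function with $(1-\psi)(\zeta-\zeta')=0$, then
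\[
|X(\zeta)-X(\zeta')|\le C\int_G|\psi|+C\int_G(|\nabla u|+|\nabla u'|)\,|\nabla\psi| .
\]
\end{lem}

\begin{proof}
By Lemma \ref{l:max}, $|u|+|u'|\le C$. By Lemma \ref{l:en} (i), we may test the equation for $u$ with $u'(1-\psi)$ and the equation for $u'$ with $u(1-\psi)$. The boundary terms are equal. Subtraction gives
\[
\int_G\beta f\,(u-u')(1-\psi)=s^{-1}\int_G\al^{-1}(u'\nabla u-u\nabla u')\cdot\nabla\psi,
\]
and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rand}]
We first show that $\Var X(\zeta_n)\to0$.

\emph{Step 1. Separation of cells.}
Fix $N\in\NN$ and $\de>0$. By the coarea inequality, almost every hyperplane parallel to a given one meets $\Ga$ in a set of finite $(d-2)$-dimensional measure. So we can translate the dyadic grid in such a way that the union $\Pi$ of the faces of the cubes of side $2^{-N}$ meets $\Ga$ in a polar set. By (C3), there is a Lipschitz function $\psi$ with $\|\psi\|_V<\de$ that equals $1$ near $\Pi\cap\Ga$. Choose a smooth function $0\le\chi\le1$ that vanishes near $\Pi$ and equals $1$ on $\Ga\cap\{\psi\ne1\}$. Put $\widetilde\zeta=\chi\zeta_n\in\Pc$. By Lemma \ref{l:stab} and \eqref{e:apr},
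\begin{equation}\label{e:cut}
|X(\zeta_n)-X(\widetilde\zeta)|\le C\de .
\end{equation}
Let $1\le k\le N$, and let $Q$ run through the cubes of side $r=2^{-k}$ that meet $\Ga$. The functions $1_Q\chi$ are smooth and have disjoint compact supports. Hence, for all large $n$, the pieces $(1_Q\chi)\zeta_n$ are independent. Their sum is $\widetilde\zeta$.

\emph{Step 2. A variance bound at each scale.}
Let $\widetilde\zeta^{\,Q}$ be obtained from $\widetilde\zeta$ by replacing the piece in $Q$ with an independent copy. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\[
\Var X(\widetilde\zeta)\le\tfrac12\sum_Q\EE|X(\widetilde\zeta)-X(\widetilde\zeta^{\,Q})|^2 .
\]
Apply Lemma \ref{l:stab} with a function $0\le\psi_Q\le1$ that equals $1$ on $Q$, is supported in $3Q$, and satisfies $|\nabla\psi_Q|\le C/r$. The two solutions have the same distribution as $u=R_{\widetilde\zeta}(s)\beta f$. Put $\mathsf d(x)=\dist(x,\Ga)$. Since $\Ga$ is Lipschitz, $\int_{3Q}(r/\mathsf d)^{1/2}\le Cr^d$. By the Cauchy--Schwarz inequality,
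\[
\Big(\int_G|\nabla u||\nabla\psi_Q|\Big)^2\le Cr^{d-2}\int_{G\cap3Q}|\nabla u|^2(\mathsf d/r)^{1/2}.
\]
There are at most $Cr^{-d}$ cubes, the cubes $3Q$ have bounded overlap, and $r^{d-2}\le1$. Therefore
\[
\Var X(\widetilde\zeta)\le C2^{-kd}+C\,\EE\int_{G\cap\{2^k\mathsf d\le C\}}|\nabla u|^2(2^k\mathsf d)^{1/2}.
\]

\emph{Step 3. Summation over the scales.}
The left side does not depend on $k$. The sum of $(2^k\mathsf d)^{1/2}$ over all $k$ with $2^k\mathsf d\le C$ is bounded by a constant. Summing over $1\le k\le N$ and using \eqref{e:apr}, we get $N\Var X(\widetilde\zeta)\le C$. Together with \eqref{e:cut}, this gives $\limsup_n\Var X(\zeta_n)\le C/N+C\de^2$. Hence $\Var X(\zeta_n)\to0$.

\emph{Step 4. Identification of the limit.}
By Theorem \ref{t:main}, the set $\Cf$ of all $R_{\rho,\eta}$ coincides with $\Cf_0$, and so is compact. Thus the distributions of $R_{\zeta_n}$ have a subsequence that converges weakly to a probability measure on $\Cf$. Consider the continuous functions $R\mapsto\pr{\beta f}{R(s)\beta f}$ with $s\in\QQ_+$ and $f=f_j+f_k$, where the $f_j$ are as in Section \ref{s:pri}. They have zero variance under the limit measure. By \eqref{e:sym} and polarization, this countable family separates the points of $\Cf$. So the limit measure is a point mass, and the convergence holds in probability.
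\end{proof}

\section{Conclusion and further remarks}\label{s:dis}

Theorem \ref{t:main} identifies passive laws as the compactification of the class of impedance coefficients. In particular, every continuous cost function on $\Rf$ attains its minimum over passive laws, and this minimum equals the infimum over smooth lossless coefficients. For damping coefficients, the same holds with Stieltjes laws. The energy absorbed by a limit of lossless walls is carried by the part of the velocity that converges weakly but not strongly.

The two closures are different. Let $z(s)$ be independent of $x$, and suppose that $R_z=R_{\rho,\eta}$ for a Stieltjes law. The range of $R_z(s)$ is $V$, so $E_\rho$ is polar. Taking $u=1$ in \eqref{e:P}, we get $z(s)\int_\Ga\rho=\pr{\eta(s)}1$. Hence $z$ is a Stieltjes function, and in particular does not increase on $(0,\infty)$. So the fractional law $s^{-\gamma}$ is a limit of damping coefficients, whereas the boundary mass $ms$ and the spring-like wall are not.

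The locality of the limits restricts what impedance coefficients can model.

\begin{cor}\label{c:nonloc}
Let $\Zc\in\Lc(H^{1/2}(\Ga),H^{-1/2})$ satisfy $\re\pr{\Zc u}{\ove u}\ge0$ for all $u$. Suppose that the acoustic operator with the condition $\Zc p=\n\cdot\vbf$ is a weak resolvent limit of operators $\A_{\zeta_n}$ with $\zeta_n\in\Pc$. Then $\Zc$ is the multiplication by the distribution $\Zc1$.
\end{cor}

\begin{proof}
By continuity, the identity $u'g=ug'$ of Lemma \ref{l:id} (i) holds on $\Cs$ for the solutions with arbitrary data $F,F'\in V'$. Here $R(1)=(a_1+\Zc)^{-1}$ maps $V'$ onto $V$, and $g=\Zc u$. It remains to take $u'=1$.
\end{proof}

Several questions are not treated here. Theorem \ref{t:rand} does not say which deterministic law is selected by a given noise, and it does not cover regularizations with infinite range of dependence, such as truncated eigenfunction expansions. Our convergence concerns the half-plane $\re s>0$ and finite time intervals, so it does not by itself give convergence of eigenvalues. Finally, the proofs rely on truncations of the scalar pressure, and they do not apply to Maxwell systems.

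\begin{appendices}

\section{Approximation and capacitary estimates}

\subsection{Proofs of Lemmas \ref{l:comm} and \ref{l:S}}\label{a:moll}

\begin{proof}[Proof of Lemma \ref{l:comm}]
Since $G$ is Lipschitz, there are a finite smooth partition of unity $\{\chi_j\}$ on $\ove G$ and mollifiers $\om^j\ge0$ with the following property: $x-y/k\in G$ for $x\in\ove G\cap\supp\chi_j$, $y\in\supp\om^j$, and large $k$. Put $\om^j_k(y)=k^d\om^j(ky)$ and $\phi_k=\sum_j\chi_j\,(\phi*\om_k^j)$. All the stated properties except the last one are standard. If $u\phi\in V$, then on $G\cap\supp\chi_j$ we have
\[
u\,\nabla(\phi*\om_k^j)(x)=\big(\nabla(u\phi)*\om_k^j\big)(x)+\int\big(u(x)-u(x-y)\big)\phi(x-y)\nabla\om_k^j(y)\,\dd y .
\]
Extend $u$ to a function in $H^1(\RR^d)$. Then $\|u-u(\cdot-y)\|_{L^2}\le C|y|\,\|u\|_V$. So the last integral is bounded in $L^2$ by $C\|\phi\|_\infty\|u\|_V\int|y||\nabla\om^j(y)|\,\dd y$. Hence $u\phi_k$ is bounded in $V$. It converges to $u\phi$ in $L^2(G)$, and therefore weakly in $V$.
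\end{proof}

\begin{proof}[Proof of Lemma \ref{l:S}]
Take finitely many bi-Lipschitz charts $\Phi_j:O_j\to\Ga$, $O_j\subset\RR^{d-1}$, and a subordinate Lipschitz partition of unity $\{\chi_j\}$. The space $H^{1/2}$ is invariant under bi-Lipschitz maps and under multiplication by Lipschitz functions. So $\pr{\eta_j}\psi=\pr\eta{\chi_j\,\psi\circ\Phi_j^{-1}}$ defines $\eta_j\in H^{-1/2}(\RR^{d-1})$ with support in a fixed compact subset of $O_j$. With nonnegative mollifiers $\om_k$ of sufficiently small support, put
\[
\pr{S_k\eta}u=\sum_j\int_{O_j}(\eta_j*\om_k)(y)\,u(\Phi_j(y))\,\dd y .
\]
This functional has a bounded density with respect to the surface measure. The required properties follow from those of mollification in $H^{-1/2}(\RR^{d-1})$.
\end{proof}

\subsection{Proof of Lemma \ref{l:res}}\label{a:res}

We use two inequalities for $u\in V$:
\begin{align}
\int_\Ga|u|^2&\le C\|u\|_2\|u\|_V,\label{e:tr}\\
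\|u\|_2&\le C\,|\{u\ne0\}|^{1/d}\,\|\nabla u\|_2\qquad\text{if }|\{u\ne0\}|\le c.\label{e:FK}
\end{align}
For the first, see \cite[Theorem 1.5.1.10]{G}. The second follows from H\"older's inequality and the embedding $W^{1,1}(G)\subset L^{d/(d-1)}(G)$ applied to $|u|^2$.

\emph{Step 1. Cells.}
Let $\{x_i\}$ be a maximal $\ep$-separated subset of $\Ga$. It has at most $C\ep^{1-d}$ points, and the balls $B_i^*=B(x_i,2\ep)$ have bounded overlap. Partition $\Ga$ into Borel sets $Q_i\subset\ove B(x_i,\ep)$. Inside each of the disjoint balls $B(x_i,\ep/2)$ choose $L$ balls $B_{i,1},\dots,B_{i,L}$ of radius $c\ep$, centered on $\Ga$ and with disjoint closures. We fix one of them, $B=B_{i,l}$, and put $\mu=\int_{Q_i}m_l\le C\ep^{d-1}$.

\emph{Step 2. A set of prescribed capacity.}
Let $V_B$ consist of the functions in $V$ that vanish q.e.\ outside $B$. By \eqref{e:FK}, $\|u\|_2\le C\ep\|\nabla u\|_2$ on $V_B$. For a compact subset $A$ of $A_0=\Ga\cap\frac14\ove B$ put
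\[
\mathsf c(A)=\min\{\Ec(u,u):\ u\in V_B\text{ real},\ u\ge1\text{ q.e.\ on }A\}.
\]
This set function is monotone and subadditive. Since $d\ge2$, it tends to $0$ on balls shrinking to a point. By \eqref{e:tr}, $c\ep^{d-1}\le C\ep\,\mathsf c(A_0)$, so $\mathsf c(A_0)>\mu$ for small $\ep$. Cover $A_0$ by finitely many compact subsets with $\mathsf c\le\ep^d$, and add them one at a time. This produces a compact, possibly empty, set $A$ with
\[
|\mathsf c(A)-\mu|\le\ep^d,\qquad\text{and so}\qquad\mathsf c(A)\le C\ep^{d-1}.
\]

Let $e$ be the minimizer for $A$. Then $0\le e\le1$ and $e=1$ q.e.\ on $A$. Take a cutoff $\chi\ge0$ that is supported in $B$, equals $1$ on $\frac12B$, and satisfies $|\nabla\chi|\le C/\ep$. Put $\pr\nu q=\Ec(e,\chi q)$. By minimality, $\Ec(e,q)\ge0$ for every real $q\in V_B$ with $q\ge0$ q.e.\ on $A$. Hence $\nu\in H^{-1/2}$ is a nonnegative measure carried by $A$, and $\pr\nu q=\Ec(e,q)$ for $q\in V_B$. In particular, $e=1$ $\nu$-a.e.\ and $\nu(\Ga)=\Ec(e,e)=\mathsf c(A)$.

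\emph{Step 3. The energy of $e$ is concentrated in $\frac12B$.}
For $0<t<1$ let $e_t=\min\{e,t\}$. Then $\Ec(e_t,e_t)=\pr\nu{e_t}=t\,\mathsf c(A)$. Consequently,
\[
\|e_t\|_2^2\le Ct\ep^{d+1},\qquad|\{e>t\}|\le C\ep^{d+1}/t .
\]
By \eqref{e:FK}, $\|(e-t)_+\|_2^2\le C(\ep^{d+1}/t)^{2/d}\ep^{d-1}=C\ep^{d+1}(\ep/t)^{2/d}$. With $t=\ep^{1/2}$ we get $\|e\|_2^2\le C\ep^{d+1+1/d}$.

Let $\om$ vanish on $\frac14\ove B$, equal $1$ outside $\frac12B$, and satisfy $|\nabla\om|\le C/\ep$. Then $\Ec(e,\om^2e)=0$, which gives the Caccioppoli inequality
\begin{equation}\label{e:out}
\int_{G\setminus\frac12B}|\nabla e|^2\le C\ep^{-2}\|e\|_2^2\le C\ep^{d-1+1/d}.
\end{equation}

\emph{Step 4. The estimate in one cell.}
Extend $q\in V$ boundedly to $H^1(\RR^d)$. Let $q_i$ be its mean over $B_i^*$, and put $\widehat q=q-q_i$. Then
\[
\Ec(e,q)=\Ec(e,\chi\widehat q)+\Ec(e,(1-\chi)\widehat q)=\pr\nu q-\mathsf c(A)q_i+\Ec(e,(1-\chi)\widehat q).
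\]
By \eqref{e:out} and the Poincar\'e inequality on $B_i^*$, the last term is at most $C\ep^{(d-1+1/d)/2}\|\nabla q\|_{L^2(B_i^*)}$ in absolute value. Applying \eqref{e:tr} to the product of $\widehat q$ and a cutoff, we find $\int_{Q_i}|\widehat q|^2\le C\ep\|\nabla q\|_{L^2(B_i^*)}^2$. Hence
\[
\Big|\mathsf c(A)q_i-\int_{Q_i}m_lq\Big|\le\ep^d|q_i|+C\int_{Q_i}|\widehat q|\le C\ep^{d/2}\|q\|_{H^1(B_i^*)} .
\]
Altogether,
\[
\Big|\pr\nu q-\Ec(e,q)-\int_{Q_i}m_lq\Big|\le C\ep^{(d-1+1/d)/2}\|q\|_{H^1(B_i^*)}.
\]

\emph{Step 5. Summation.}
Let $e_l^\ep$ and $\nu_l^\ep$ be the sums over $i$ of the functions $e$ and the measures $\nu$ constructed in the balls $B_{i,l}$. The balls are disjoint, which gives (ii) and $0\le e_l^\ep\le1$. We have $\|\nabla e_l^\ep\|_2\le C$ and $\|e_l^\ep\|_2\le C\ep$, which gives (i). Finally, (iii) follows from Step 4 and the Cauchy--Schwarz inequality, since there are at most $C\ep^{1-d}$ cells. \qed

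\end{appendices}

\end{document}
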